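\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\R}{{\mathbf R}}
\newcommand{\ld}{{\lambda}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Decio's theorem on the density of zeros of sums of Laplace eigenfunctions on a compact Riemannian manifold of dimension $d$. We show that a sum of $m$ eigenfunctions with eigenvalues $\ld_1\leq\dots\leq\ld_m$ has a zero in every ball of radius $(d+4)\sum_j\ld_j^{-1/2}$, once $\ld_1$ is large in terms of $m$ and the manifold. This improves the known dependence on $m$ to the optimal linear one. The proof is an integration by parts against a convolution of $m$ explicit bump functions.

\smallskip
\noindent \textbf{Keywords.} Sums of eigenfunctions; nodal sets; test functions.

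\smallskip
\noindent \textbf{Mathematics Subject Classification (2020).} Primary 58J50; Secondary 35B05, 35J30.
\end{abstract}

\title[Zeros of sums of eigenfunctions]{A short proof of the density of zeros for sums of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth compact Riemannian manifold of dimension $d$ without boundary, and $\phi_\ld$ stands for a real solution of
\begin{align*}
\Delta_g\phi_\ld+\ld\phi_\ld=0,\qquad \ld>0.
\end{align*}
It is classical that $\phi_\ld$ vanishes somewhere in each ball of radius $C(M,g)/\sqrt{\ld}$. Decio \cite{D} extended this to sums
\begin{align}
\label{sum}
f=\sum_{j=1}^m a_j\phi_{\ld_j},\qquad a_j\in\R,\qquad \ld_1\leq\dots\leq\ld_m.
\end{align}
His theorem says that if $\ld_1$ exceeds a threshold $C_1(M,g,m)$, then $f$ has a zero in every geodesic ball of radius $C(M,g)\sigma(m)/\sqrt{\ld_1}$. Here $\sigma(m)=m^{(d+2)/2}$ for $d\geq3$, and $\sigma(m)=m\log^2m$ for $d=1,2$ (with $\sigma(1)$ read as $1$). The proof passes to $M\times\R$ and applies a doubling inequality for positive solutions of an equation of order $2m$. That inequality is obtained from a singular weight, corrected by a Taylor polynomial and a cut-off, with all constants tracked in $m$. The purpose of this note is to give a direct proof, which also yields a smaller radius.

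\subsection*{Tori and spheres}
The model cases indicate what the radius should be. Kozma and Oravecz \cite{KO} proved that a real trigonometric polynomial on $\R^d/\mathbf{Z}^d$ with spectrum $S\not\ni0$ has a zero in each closed ball of radius $\sum_{\nu\in S}(8|\nu|)^{-1}$. Steinerberger \cite{S} obtained the radius $C(d)\sum_j\ld_j^{-1/2}$ for sums \eqref{sum} on the torus and on the round sphere, and for sums of global eigenfunctions on $\R^2$ and $\R^3$. He also recorded the question, which he attributes to Decio, of whether a radius of this form works on every compact manifold.

These arguments remove one frequency at a time, by a positive averaging operator that commutes with the Laplacian, and they rely on the symmetries of the space. We show that a radius of the same form works for any metric, in the range of eigenvalues covered by Decio's theorem.

\smallskip
\noindent\textbf{Notation.} As in \cite{D}, the $\ld_j$ are the eigenvalues that occur in \eqref{sum}, and need not be the lowest ones of $M$. We write $\Delta$ for the Euclidean Laplacian and $B_r$ for the open ball of radius $r$ about the origin of $\R^d$.

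\begin{theorem}
\label{main}
For each $m\geq1$ there is a constant $C_1(M,g,m)$ such that any sum \eqref{sum} with $\ld_1>C_1(M,g,m)$ has a zero in every geodesic ball of radius
\begin{align}
\label{radius}
R=(d+4)\sum_{j=1}^m\frac{1}{\sqrt{\ld_j}}.
\end{align}
\end{theorem}

\begin{remark}
Since $R\leq(d+4)m/\sqrt{\ld_1}$, Theorem \ref{main} contains \cite[Theorem 1]{D} in all dimensions, with $m$ in place of $\sigma(m)$.

The radius is optimal for every $m$, up to the value of the factor $d+4$. Indeed, by \cite[Theorem 2]{KO}, real trigonometric polynomials on $\R/\mathbf{Z}$ with frequencies $\pm N,\dots,\pm(N+m-1)$ have zero-free intervals of any length less than $m/(2N+m-1)$. As $N\to\infty$, half of this length is asymptotic to $\frac{\pi}{2}\sum_j\ld_j^{-1/2}$. Functions of one coordinate give the same example on $\R^d/\mathbf{Z}^d$.

As in \cite{D}, we make no claim on the growth of $C_1$ in $m$. The question in \cite{S}, which has no threshold, is therefore answered here only for $\ld_1$ large in terms of $m$.
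\end{remark}

\subsection*{Related work}
Our proof combines ideas from several sources. The equation of order $2m$ satisfied by $f$ was used by Donnelly \cite{Do} and by Decio. The closest precedent is \cite[Section 4]{D}, where the case $m=2$ is treated by testing this equation against a high power of $r^2-|x|^2$. The use of one convolution per frequency, so that the radii add up, comes from \cite{KO} and \cite{S}. Estimating derivatives of an iterated convolution by sharing them among the factors is the classical way to build cut-off functions \cite[Chapter 1]{H}.

What we add is the observation that a certain bump $u$ has all its derivatives of order at most two dominated \emph{pointwise} by a multiple of $(\Delta+\ld)u$. Such a domination passes to convolutions, and it absorbs the errors caused by variable coefficients. The outcome is the following local statement.

\begin{theorem}
\label{weight}
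Let $m\geq1$ and $0<\rho\leq1$. Let
\begin{align}
\label{op}
L=\sum_{i,l=1}^d a_{il}(x)\partial_i\partial_l+\sum_{i=1}^d b_i(x)\partial_i+c(x),\qquad a_{il}(0)=\delta_{il},
\end{align}
have smooth real coefficients on $\overline{B_\rho}$, with $\mathcal{C}^{2m}$ norms at most $\Lambda$. There is $R_0=R_0(d,m,\rho,\Lambda)\in(0,\rho)$ with the following property. If $\ld_1,\dots,\ld_m>0$ and the number $R$ in \eqref{radius} is at most $R_0$, then there is a function $w\in\mathcal{C}^{2m}(\R^d)$, nonnegative and zero outside $B_R$, such that
\begin{align*}
\Big[\prod_{j=1}^m(L+\ld_j)\Big]w>0\quad\text{in }B_R.
\end{align*}
\end{theorem}

Section 2 derives Theorem \ref{main} from Theorem \ref{weight}, which is proved in Section 3. These two sections use no result from the papers cited above. Section 4 records a consequence for other elliptic operators.

\section{Integration by parts}

We prove Theorem \ref{main}. Fix $\rho\leq1$ smaller than the injectivity radius of $M$. In normal coordinates at a point $p\in M$, the operator $\Delta_g$ has the form \eqref{op} on $\overline{B_\rho}$. Its coefficients depend smoothly on $x$ and on the orthonormal frame defining the coordinates. The frame bundle is compact, so one bound $\Lambda$, and hence one radius $R_0$, serves for all $p$. Set
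\begin{align*}
C_1(M,g,m)=\big((d+4)m/R_0\big)^2,
\end{align*}
so that $\ld_1>C_1(M,g,m)$ implies $R\leq R_0$.

Let $\mathscr{L}=\prod_{j=1}^m(\Delta_g+\ld_j)$. The factors commute and the $j$-th one annihilates $\phi_{\ld_j}$, so $\mathscr{L}f=0$. In normal coordinates the geodesic ball $B(p,R)$ is exactly $B_R$. Theorem \ref{weight} thus gives $w\in\mathcal{C}^{2m}(M)$, zero outside $B(p,R)$, with $\mathscr{L}w>0$ in $B(p,R)$. By continuity $\mathscr{L}w=0$ elsewhere. Since $\Delta_g$ is symmetric,
\begin{align*}
\int_{B(p,R)}f\,\mathscr{L}w\;d\mathrm{vol}_g=\int_M(\mathscr{L}f)\,w\;d\mathrm{vol}_g=0.
\end{align*}
Hence $f$ is neither positive throughout $B(p,R)$ nor negative throughout it. As the ball is connected, $f$ has a zero there. \qed

\section{Proof of Theorem \ref{weight}}

Put $\kappa=d+4$ and $r_j=\kappa/\sqrt{\ld_j}$, so that $R=r_1+\dots+r_m$. With $t_+=\max(t,0)$, define on $\R^d$
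\begin{align*}
u_j(x)=\Big(1-\frac{|x|^2}{r_j^2}\Big)_+^3,\qquad v_j=(\Delta+\ld_j)u_j.
\end{align*}
Each $u_j$ is of class $\mathcal{C}^2$, and $u_j$ and $v_j$ vanish outside $B_{r_j}$.

\begin{lemma}
\label{bump}
We have $v_j>0$ in $B_{r_j}$, and for every multi-index $|\beta|\leq2$,
\begin{align*}
|\partial^\beta u_j|\leq 2r_j^{2-|\beta|}v_j\quad\text{on }\R^d.
\end{align*}
\end{lemma}

\begin{proof}
By scaling we may take $r_j=1$ and $\ld_j=\kappa^2$. For $|x|<1$ and $s=1-|x|^2$,
\begin{align*}
u_j=s^3,\qquad \partial_iu_j=-6x_is^2,\qquad \partial_i\partial_lu_j=24x_ix_ls-6\delta_{il}s^2.
\end{align*}
All of these are at most $24s$ in absolute value. On the other hand, $\Delta u_j=24(1-s)s-6ds^2=24s-6\kappa s^2$, and so
\begin{align*}
v_j=s\,(24-6\kappa s+\kappa^2s^2)=s\,\big(15+(3-\kappa s)^2\big)\geq15s.
\end{align*}
Both claims follow.
\end{proof}

\subsection*{The test function}
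Let
\begin{align*}
w=u_1*\dots*u_m,\qquad V=v_1*\dots*v_m.
\end{align*}
The $j$-th factor of each convolution is positive in $B_{r_j}$ and zero elsewhere. Thus $w$ and $V$ are positive in $B_R$ and zero elsewhere. Each factor of $w$ can take two derivatives, so $w\in\mathcal{C}^{2m}(\R^d)$ and
\begin{align}
\label{flat}
\Big[\prod_{j=1}^m(\Delta+\ld_j)\Big]w=V.
\end{align}
This settles the case $L=\Delta$. For general $L$ we use that $V$ also dominates the derivatives of $w$.

\begin{lemma}
\label{conv}
If $J\subset\{1,\dots,m\}$ and $|\beta|\leq2|J|$, then
\begin{align*}
\Big(\prod_{j\notin J}\ld_j\Big)|\partial^\beta w|\leq(2\kappa^2)^mR^{2|J|-|\beta|}\,V.
\end{align*}
\end{lemma}

\begin{proof}
Split $\beta=\sum_{j\in J}\beta_j$ into multi-indices with $|\beta_j|\leq2$. Then $(\prod_{j\notin J}\ld_j)\,\partial^\beta w$ is the convolution of the functions $\partial^{\beta_j}u_j$, $j\in J$, and $\ld_ju_j$, $j\notin J$. Since $r_j\leq R$ and $\ld_jr_j^2=\kappa^2$, Lemma \ref{bump} gives
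\begin{align*}
|\partial^{\beta_j}u_j|\leq2R^{2-|\beta_j|}v_j,\qquad |\ld_ju_j|\leq2\kappa^2v_j.
\end{align*}
Convolving these $m$ inequalities proves the lemma.
\end{proof}

\subsection*{Variable coefficients}
For $1\leq k\leq m$ write
\begin{align*}
L^k-\Delta^k=\sum_{|\beta|\leq2k}e_{k,\beta}(x)\partial^\beta.
\end{align*}
The $e_{k,\beta}$ and their gradients are bounded on $B_\rho$ by some $A=A(d,m,\Lambda)$. The principal symbol of $L^k$ is $(\sum a_{il}(x)\xi_i\xi_l)^k$, which equals $|\xi|^{2k}$ at $x=0$. Therefore $|e_{k,\beta}(x)|\leq A|x|$ when $|\beta|=2k$. For $R<\rho\leq1$ we conclude that, whether $|\beta|=2k$ or $|\beta|<2k$,
\begin{align}
\label{small}
|e_{k,\beta}(x)|\,R^{2k-|\beta|}\leq AR,\qquad x\in B_R.
\end{align}

Now let $\mathscr{L}=\prod_{j=1}^m(L+\ld_j)$. Expanding this product and the one in \eqref{flat}, we get
\begin{align*}
\mathscr{L}w-V=\sum_{\emptyset\neq J\subset\{1,\dots,m\}}\ \sum_{|\beta|\leq2|J|}e_{|J|,\beta}\Big(\prod_{j\notin J}\ld_j\Big)\partial^\beta w.
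\end{align*}
By Lemma \ref{conv} and \eqref{small}, each term is at most $(2\kappa^2)^mARV$ in absolute value on $B_R$. The number of terms depends only on $d$ and $m$. Hence
\begin{align*}
|\mathscr{L}w-V|\leq KRV\quad\text{in }B_R,
\end{align*}
with $K=K(d,m,\Lambda)>0$ independent of the $\ld_j$. Take $R_0=\frac12\min(\rho,1/K)$. For $R\leq R_0$ we obtain $\mathscr{L}w\geq V/2>0$ in $B_R$, which proves Theorem \ref{weight}. \qed

\section{Other elliptic operators}

The argument is local and does not need the operator to be symmetric. It therefore extends to any number of factors the result for two factors in \cite[Theorem 3]{D}. We state it at a point where the leading coefficients form the identity matrix; an affine change of variables achieves this for any uniformly elliptic operator.

\begin{proposition}
Let $L$ be as in \eqref{op} and let $m\geq1$. There is $R_1\in(0,\rho)$, depending only on $L$ and $m$, such that the following holds whenever $\ld_1,\dots,\ld_m>0$ and the number $R$ in \eqref{radius} is at most $R_1$. If $f\in\mathcal{C}^{2m}(B_\rho)$ satisfies $[\prod_{j=1}^m(L+\ld_j)]f\leq0$, then $f$ is not positive throughout $B_R$.
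\end{proposition}

\begin{proof}
The formal adjoint $L^*$ is again of the form \eqref{op}. Let $R_1$ and $w\geq0$ be the radius and the function that Theorem \ref{weight} provides for $L^*$. Then
\begin{align*}
\int_{B_R}f\,\Big[\prod_{j=1}^m(L^*+\ld_j)\Big]w\,dx=\int_{B_R}w\,\Big[\prod_{j=1}^m(L+\ld_j)\Big]f\,dx\leq0,
\end{align*}
and the function multiplying $f$ on the left is positive in $B_R$.
\end{proof}

\end{document}
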